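\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tsp}{\tau_{\mathrm{sp}}}

\title{On the spectrum of the range of a random walk in a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Run a simple random walk for $un$ steps on a bounded degree graph with $n$ vertices, and keep the edges it has crossed. Suppose that return probabilities on the graph decay polynomially faster than in two dimensions. We prove that every eigenvalue of this random subgraph is then within a constant factor of the corresponding eigenvalue of the whole graph, up to a cutoff at an inverse power of $\log n$. The averaged mixing time and the spectral profile bound are inherited as well. No symmetry or Euclidean structure is needed. In particular, the result covers all bounded degree vertex-transitive graphs of diameter at most $n^{1/2-\ep}$. The proof renormalizes electrical charges in place of boxes. It also bounds the resistances of random interlacements on every transient vertex-transitive graph.
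\end{abstract}

\maketitle

\section{Introduction}

Stop a simple random walk on a graph $G$ with $n$ vertices after $un$ steps, where $u>0$ is small but fixed. The edges crossed so far form a connected random subgraph, the \emph{range}. It avoids most of the vertices and is made of long, strongly dependent strands. Does a second walk, confined to the range, spread as quickly as it would on $G$?

For Bernoulli percolation in a Euclidean box, the analogous question was answered by Benjamini and Mossel \cite{BM} and by Mathieu and Remy \cite{MR}. The giant cluster mixes as fast as the box, up to a constant. Pete \cite{Pete} studied the underlying isoperimetric problem on more general graphs. Recently, supercritical clusters were shown to inherit the anchored isoperimetry of every infinite transitive graph \cite{DERST,DLRSV}.

For the range, Procaccia and Shellef \cite{PS} treated the torus in dimension $d\ge3$. They bounded distances and the mixing time up to an iterated logarithm, and expected this factor to be unnecessary. It was removed by \v{C}ern\'y and Popov \cite{CP} for distances and by \v{C}ern\'y and Sapozhnikov \cite{CS} for the mixing time. Random walk on the local limit of the range, the random interlacement of $\mathbb{Z}^d$, is also well understood \cite{RS,PRS,Sap}. The range has been studied on random graphs as well, at times near the cover time \cite{FKMP}. We know of no earlier sharp comparison at linear times on a general class of graphs.

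We show that the phenomenon does not depend on the lattice. Under a single bound on return probabilities, the entire low spectrum of the range is comparable to that of $G$. Besides the torus, this applies for instance to the product of a Cayley expander on $m$ vertices with a cycle of length $\lfloor\sqrt m\rfloor$.

Two ingredients of the lattice proofs are unavailable here. The first is that nearby strands of the range are connected to each other locally. On a nonamenable transitive graph the interlacement at a low level is not even connected \cite{TeTy}. The second is the passage from isoperimetry to mixing. Cheeger's inequality is sharp on the torus, but in general it can lose a square. One might instead regard the range as a random sample of edges and use spectral sparsification \cite{SS}. That requires of order $\log n$ samples per vertex, and we have only $u$.

Here is the idea of the proof. To show that the range conducts well, we must carry any given distribution of electrical charge through it with little energy. We let a small part of the walk carry a random charge whose \emph{mean} is the required one. The error is not small, but it lies on the range, so it can be moved along the strands. Once spread over connected blocks of size $m$, its energy drops by a power of $m$. A fresh and smaller part of the walk then carries the error, with larger blocks, and so on. The cost of each stage grows exponentially while the error shrinks faster than exponentially, so the total cost is bounded. This handles one charge at a time. A matrix concentration inequality then handles all slowly varying charges at once.

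Several tools are borrowed. Sprinkling over a connected subgraph whose pieces are contracted goes back to Benjamini and Tassion \cite{BT}. Our first, rough comparison uses sampling by effective resistance \cite{SS}, applied to excursions as in \cite{DGGP}. Independent pieces of the walk are extracted with the soft local times of Popov and Teixeira \cite{PT}. The random charge is suggested by the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}.

Section~\ref{sec:res} states the results and defines good subgraphs. Section~\ref{sec:mix} is deterministic and derives the spectral and mixing bounds from goodness. Sections~\ref{sec:conc}--\ref{sec:ren} prove that the range is good, the central step being Lemma~\ref{lem:step}. Section~\ref{sec:ri} treats random interlacements. Auxiliary estimates are in Appendix~\ref{app:est}, and Appendix~\ref{app:ind} lists the symbols.

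\section{Result and notation}\label{sec:res}

Let $G=(V,E)$ be a connected graph with $n$ vertices and degrees at most $D$. Let $P$ be the symmetric Markov kernel that gives mass $1/(2D)$ to each neighbor and the remaining mass to the current vertex. We assume that for some $C_0\ge1$ and $\beta\in(0,1)$,
\begin{equation}\label{H}
P^t(x,x)\le \frac1n+\frac{C_0}{t^{1+\beta}}\qquad\text{for all }x\in V,\ t\ge1. \tag{H}
\end{equation}
Let $\R(t)$ be the subgraph of vertices and edges visited in the first $t$ steps of a simple random walk on $G$, started anywhere.

For a finite connected graph $\Gamma$, let $p_t$ be the kernel of the lazy simple random walk and $\pi$ its stationary measure. Write $0=\lambda_1(\Gamma)<\lambda_2(\Gamma)\le\cdots$ for the eigenvalues of $I-p_1$.

\begin{theorem}\label{thm:spec}
Assume \eqref{H} and let $u>0$. There are $c,C>0$, depending only on $D,C_0,\beta,u$, such that the following holds for $n\ge C$, with $K=(\log n)^C$. With probability at least $1-e^{-c\log^2n}$, for all $t\ge un$ and all $2\le k\le|\R(t)|$,
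\[
c\,\min\{\lambda_k(G),K^{-1}\}\le\min\{\lambda_k(\R(t)),K^{-1}\}\le C\min\{\lambda_k(G),K^{-1}\}.
\]
\end{theorem}

Thus the range and the graph have spectral gaps of the same order whenever the gap of $G$ is at most $1/K$. Some cutoff is to be expected, because unbranched paths of logarithmic length in the range carry eigenvalues of order $\log^{-2}n$. We have not tried to optimize the exponent in $K$.

The uniform and the averaged mixing times are
\begin{align*}
\tau(\Gamma)&=\min\Bigl\{t:\max_{x,y}\Bigl|\frac{p_t(x,y)}{\pi(y)}-1\Bigr|\le\frac14\Bigr\},\\
\bar\tau(\Gamma)&=\min\Bigl\{t:\sum_x\pi(x)\Bigl(\frac{p_t(x,x)}{\pi(x)}-1\Bigr)\le\frac14\Bigr\}.
\end{align*}
The last sum equals $\sum_{k\ge2}(1-\lambda_k)^t$. One has $\bar\tau\le\tau$, with equality on vertex-transitive graphs. Let $\Lambda_\Gamma(v)$ be the smallest Dirichlet eigenvalue of $I-p_1$ over all sets of at most $v$ vertices, and put
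\[
\tsp(\Gamma)=\frac1{\lambda_2(\Gamma)}+\sum_{j\ge0:\ 2^j\le|\Gamma|/2}\frac1{\Lambda_\Gamma(2^j)}.
\]
Up to constants depending on $D$, this is the spectral profile bound of Goel, Montenegro and Tetali. By \cite[Corollary 2.1]{GMT} and Kozma's \cite[Theorem 1]{Koz}, for large $|\Gamma|$,
\begin{equation}\label{eq:sp}
c\,\tau(\Gamma)\le\tsp(\Gamma)\le C\,\tau(\Gamma)\log\log|\Gamma|.
\end{equation}

\begin{theorem}\label{thm:mix}
In the setting of Theorem~\ref{thm:spec} and with the same probability, for all $t\ge un$,
\[
c\,(\bar\tau(G)+K)\le\bar\tau(\R(t))+K\le C(\bar\tau(G)+K),\qquad
\tau(\R(t))\le C(\tsp(G)+K).
\]
\end{theorem}

On the $d$-dimensional torus both $\bar\tau$ and $\tsp$ have order $n^{2/d}$, and we recover the order found in \cite{CS}. For transitive graphs, \eqref{H} can be read off the diameter.

\begin{cor}\label{cor:trans}
Let $G$ be vertex-transitive, of degree at most $D$ and diameter at most $n^{1/2-\ep}$. Then Theorems~\ref{thm:spec} and~\ref{thm:mix} hold, with constants depending only on $D,\ep,u$. In particular, if $\tau(G)\ge CK$, then with the same probability, for all $t\ge un$,
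\[
c\,\tau(G)\le\bar\tau(\R(t))\le C\tau(G),\qquad \tau(\R(t))\le C\tau(G)\log\log n .
\]
\end{cor}

The borderline diameter $n^{1/2}$ is that of the two-dimensional torus, where the range has vanishing density. The factor $\log\log n$ comes only from \eqref{eq:sp}. We do not know whether it can be removed in general.

Our last result concerns the graph $\I^u$ of random interlacements at level $u$ (see Section~\ref{sec:ri}). Write $\Res_\Gamma(S)$ for the effective resistance from $S$ to infinity in $\Gamma$.

\begin{theorem}\label{thm:ri}
Let $G$ be an infinite connected graph with degrees at most $D$, satisfying \eqref{H} without the term $1/n$. Let $0<v<u$. Almost surely, every finite nonempty set $S$ of vertices of $\I^v$ satisfies
\[
\E\bigl[\Res_{\I^u}(S)\bigm|\I^v\bigr]\le C\Res_G(S),
\]
where $C=C(D,C_0,\beta,u-v)$. In particular, every component of $\I^u$ is transient.
\end{theorem}

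Every transient vertex-transitive graph satisfies the hypothesis with $\beta=1/2$ \cite[Sections 5 and 14]{Woess}. Transience on $\mathbb{Z}^d$ is due to R\'ath and Sapozhnikov \cite{RS}.

\subsection{Graph notation}
We use the same letter for a graph and its vertex set. Inner products and the norm $\|\cdot\|_2$ refer to counting measure. For a subgraph $\Gamma$ of $G$, let
\[
\En_\Gamma(f)=\ip f{L_\Gamma f}=\frac1{2D}\sum_{\{x,y\}\in E(\Gamma)}(f(x)-f(y))^2 .
\]
Put $\En=\En_G$ and $L=L_G=I-P$. We write $A\preceq A'$ if $A'-A$ is positive semidefinite, and $A\circ A'$ for the entrywise product. Note that $0\preceq P\preceq I$ and $0\preceq L\preceq I$. Let
\[
\bar P_t(x,y)=P^t(x,y)-\frac1n,\qquad g=\sum_{t\ge0}\bar P_t .
\]
These kernels are positive semidefinite, and $g$ inverts $L$ on functions of mean zero.

\subsection{Charges}
A \emph{charge} is a function $\rho$ on $V$ with sum zero. Define
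\[
\|\rho\|_\Gamma=\sup\{\ip\rho f:\En_\Gamma(f)\le1\}\in[0,\infty],\qquad\|\rho\|=\|\rho\|_G=\ip\rho{g\rho}^{1/2}.
\]
Up to normalization, $\|\rho\|_\Gamma^2$ is the least energy of a flow in $\Gamma$ with divergence $\rho$. It decreases when edges are added to $\Gamma$, and
\begin{equation}\label{eq:norms}
\|\rho\|_2\le\|\rho\|\le\|\rho\|_\Gamma .
\end{equation}

\subsection{Good subgraphs}
\begin{defn}\label{def:good}
A connected subgraph $R$ of $G$ is \emph{$(C_1,K)$-good} if it has the following two properties.
\begin{enumerate}
\item There is a linear map $f\mapsto F$, from functions on $R$ to functions on $V$, such that
\[
\En(F)\le C_1\En_R(f),\qquad\sum_{x\in R}(f(x)-F(x))^2\le K\En_R(f).
\]
\item Every function $\varphi$ on $V$ satisfies $\|\varphi\|_2^2\le C_1\sum_{x\in R}\varphi(x)^2+K\En(\varphi)$.
\end{enumerate}
\end{defn}

Theorems~\ref{thm:spec} and~\ref{thm:mix} follow by combining Theorems~\ref{thm:det} and~\ref{thm:good}. Goodness is preserved by adding edges between vertices of $R$. Hence both theorems also hold for the subgraph induced by the visited vertices.

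\subsection{Constants}
We may assume $u\le1$. Constants $c,C$ depend only on $D,C_0,\beta,u$ and may change from line to line, while numbered constants are fixed. Throughout, $n$ is large. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $e^{-c\log^2n}$. This notion is stable under intersections of polynomially many events.

\section{Mixing bound}\label{sec:mix}

\begin{theorem}\label{thm:det}
If $R$ is $(C_1,K)$-good with $K\ge C_1\ge1$, then the inequalities of Theorems~\ref{thm:spec} and~\ref{thm:mix} hold for $R$, with $K\log n$ in place of $K$ and constants depending only on $C_1$ and $D$.
\end{theorem}

\begin{proof}
By the min--max principle, defining $\lambda_k(\Gamma)$ and $\Lambda_\Gamma$ through $L_\Gamma$ and counting measure changes them by bounded factors. We use these versions for the eigenvalues and the profile.

\emph{Eigenvalues.} The functions $f$ on $R$ for which $F$ is orthogonal to the first $k-1$ eigenfunctions of $L$ form a space of codimension at most $k-1$. On it, property~1 gives
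\[
\|f\|_2^2\le2\|F\|_2^2+2K\En_R(f)\le\Bigl(\frac{2C_1}{\lambda_k(G)}+2K\Bigr)\En_R(f).
\]
Hence
\begin{equation}\label{eq:low}
\lambda_k(R)^{-1}\le2C_1\lambda_k(G)^{-1}+2K .
\end{equation}
Conversely, suppose $\lambda_k(G)\le1/(2K)$. For $\varphi$ in the span of the first $k$ eigenfunctions of $L$, property~2 gives $\|\varphi\|_2^2\le2C_1\sum_R\varphi^2$. Restriction to $R$ is therefore injective on this span. Since $\En_R\le\En$,
\begin{equation}\label{eq:up}
k\le|R|\quad\text{and}\quad\lambda_k(R)\le2C_1\lambda_k(G).
\end{equation}
These two bounds give Theorem~\ref{thm:spec}.

\emph{Averaged mixing.} Consider $\sum_{k\ge2}(1-\lambda_k)^t$ for either of the two lazy walks. Eigenvalues larger than $c/K$ contribute at most $ne^{-ct/K}$. For the others, \eqref{eq:low} and \eqref{eq:up} bound each term by the corresponding term of the other graph at time $ct$. The sum for a graph is at most $1/16$ at time $2\bar\tau$. So each of $\bar\tau(R),\bar\tau(G)$ is at most a constant times the other plus $CK\log n$.

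\emph{Spectral profile.} We claim that
\begin{equation}\label{eq:prof}
\Lambda_R(v)^{-1}\le4C_1\Lambda_G(3C_1v)^{-1}+16K\qquad\text{if }3C_1v\le n/2.
\end{equation}
Let $f\ge0$ be supported on at most $v$ vertices of $R$, with $\|f\|_2=1$. We may assume $K\En_R(f)\le1/16$. Put $\theta=1/(4\sqrt v)$. Apply property~2 to $\min(F_+,\theta)$, and use property~1 off the support of $f$:
\[
\theta^2|\{F>\theta\}|\le C_1\bigl(\theta^2v+K\En_R(f)\bigr)+C_1K\En_R(f)\le\tfrac3{16}C_1 .
\]
Thus $\psi=(F-\theta)_+$ is supported on at most $3C_1v$ vertices. Moreover $\En(\psi)\le C_1\En_R(f)$ and
\[
\|\psi\|_2\ge\|(f-\theta)_+\|_2-\tfrac14\ge1-\theta\sqrt v-\tfrac14=\tfrac12 .
\]
This proves \eqref{eq:prof}. Sum it over dyadic $v\le n/(12C_1)$. Only boundedly many terms of $\tsp(R)$ remain, and each is at most $2/\lambda_2(R)$. With \eqref{eq:low} we get $\tsp(R)\le C(\tsp(G)+K\log n)$, and \eqref{eq:sp} finishes the proof.
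\end{proof}

\section{Small influences concentrate}\label{sec:conc}

The following lemma will be used three times.

\begin{lemma}\label{lem:conc}
Let $w^1,\dots,w^N$ be independent, and let $Z$ be a symmetric matrix of dimension at most $n$ determined by them. Suppose that for each $i$ there is a matrix $Z_i$, not depending on $w^i$, such that $\Delta_i=Z-Z_i$ satisfies
\[
0\preceq\Delta_i\preceq\kappa I,\qquad\E\bigl[\Delta_i\bigm|(w^j)_{j\ne i}\bigr]\preceq\frac\sigma NI .
\]
Then $\Prb[\|Z-\E Z\|_{\mathrm{op}}\ge s]\le2n\exp\bigl(-s^2/(2\kappa\sigma+\kappa s)\bigr)$ for $s>0$.
\end{lemma}

\begin{proof}
Let $\E_i$ denote expectation given $w^1,\dots,w^i$. The increments of the martingale $\E_iZ$ are $Y_i=\E_i\Delta_i-\E_{i-1}\Delta_i$. So $\|Y_i\|_{\mathrm{op}}\le\kappa$ and
\[
\E_{i-1}Y_i^2\preceq\E_{i-1}(\E_i\Delta_i)^2\preceq\kappa\,\E_{i-1}\Delta_i\preceq\frac{\kappa\sigma}NI .
\]
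The matrix Freedman inequality \cite[Theorem 1.2]{Tropp} applies to a martingale with increments bounded by $\kappa$ and predictable quadratic variation of norm at most $v$. It says that the top eigenvalue reaches $s$ with probability at most $n\exp(-s^2/(2v+2\kappa s/3))$. Apply it to $\pm(Z-\E Z)$ with $v=\kappa\sigma$.
\end{proof}

\section{Goodness of the range up to logarithms}\label{sec:rough}

\subsection{Random walk notation}
From now on $X$ is the chain with kernel $P$, and $\R(t)$ is its range. Observed at its jumps, $X$ is a simple random walk whose $t$-th step occurs no earlier than time $t$. It therefore suffices to prove goodness, for all $t\ge un$, for this chain.

Let $t_0=\lfloor un/2\rfloor$ and $\Gamma_0=\R(t_0)$, and let $W$ be the vertex set of $\Gamma_0$. Write $T_W$ for the hitting time of $W$ and $T_W^+$ for the first positive time in $W$. An \emph{$\ell$-segment} is a path $(w_0,\dots,w_{3\ell})$ of the chain started from a uniform vertex. Its law is invariant under time reversal. Put
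\[
\ell_0=\lceil(\log n)^{2/\beta}\rceil,\qquad c_1=u/160 .
\]

\subsection{Independent segments inside the walk}

\begin{lemma}\label{lem:seg}
Let $\ell\ge\ell_0$ be at most a fixed power of $\log n$. From any starting point, $t_0$ steps of $X$ can be coupled with $N=\lfloor c_1n/\ell\rfloor$ independent $\ell$-segments so that w.h.p.\ the segments occur in $X$ during disjoint time intervals.
\end{lemma}

\begin{proof}
Divide time into $k=\lfloor t_0/(4\ell)\rfloor$ rounds of length $4\ell$. Let $z^j$ consist of the last $3\ell$ steps of round $j$, and let $Y_j=X_{4\ell j}$. Let $\mu$ be $n$ times the law of an $\ell$-segment. Given the previous rounds, $z^j$ has density $z\mapsto P^\ell(Y_{j-1},z_0)$ with respect to $\mu$.

We use soft local times \cite[Propositions 4.1 and 4.3]{PT}. They construct this chain together with a Poisson process of pairs $(z,v)$, of intensity $\mu\otimes dv$, and with independent standard exponential variables $\xi_j$ that are independent of the chain. The points satisfying
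\[
v\le\Xi(z_0),\qquad\text{where }\ \Xi(x)=\sum_{j=1}^k\xi_jP^\ell(Y_{j-1},x),
\]
have first coordinates exactly $z^1,\dots,z^k$. The $N$ points with smallest $v$ are independent $\ell$-segments, and w.h.p.\ they have $v\le2c_1/\ell$. Since $2c_1/\ell\le k/(8n)$, it suffices to show that $\Xi(x)\ge k/(8n)$ w.h.p.\ for each $x$.

Let $\phi=P^\ell(x,\cdot)$ and $Q=P^{4\ell}$. By Lemma~\ref{lem:est} and \eqref{H}, we can take $\theta=c\ell^{1+\beta}$ such that
\[
\theta\phi\le1,\qquad\theta\sum_{j\ge0}\bar P_{2\ell+4\ell j}(x,x)\le\frac12 .
\]
The last sum is $\ip\phi{(I-Q)^+\phi}$, where $(I-Q)^+$ is the inverse on mean zero functions. So for $f$ with mean $\bar f$,
\[
\ip f{\phi f}\ge\ip\phi f^2\ge\tfrac12\bar f^2-\ip\phi{f-\bar f}^2\ge\tfrac12\bar f^2-\tfrac1{2\theta}\ip f{(I-Q)f}.
\]
The spectral gap of $I-Q\succeq L$ exceeds $\theta/n$, by Lemma~\ref{lem:est}(ii). Therefore
\[
\ip f{(I-Q+\theta\phi)f}\ge\tfrac12\ip f{(I-Q)f}+\tfrac\theta2\bar f^2\ge\tfrac\theta{2n}\|f\|_2^2 .
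\]
As $I+\theta\phi\preceq2I$, this gives $Q\preceq(1-\frac\theta{4n})(I+\theta\phi)$. Let $J$ be multiplication by $(1+\theta\phi)^{-1/2}$. Then
\[
\E e^{-\theta\Xi(x)}=\E\prod_{j<k}\frac1{1+\theta\phi(Y_j)}=\bigl(J(JQJ)^{k-1}J1\bigr)(X_0)\le\sqrt n\Bigl(1-\frac\theta{4n}\Bigr)^{k-1}.
\]
Markov's inequality completes the proof, because $\theta k/n\ge c\ell^\beta\ge c\log^2n$.
\end{proof}

\subsection{Properties of the range}
Put $r=\ell_0^2$ and $r_1=r\lceil\log^2n\rceil$.

\begin{lemma}\label{lem:dense}
W.h.p.\ $P^r1_W(x)\ge c$ for all $x\in V$. On this event $|W|\ge cn$, $\max_x\Prb_x[T_W^+>r_1]\le e^{-c\log^2n}$, and
\begin{equation}\label{eq:dense}
\|\varphi\|_2^2\le C\sum_{x\in W}\varphi(x)^2+Cr\,\En(\varphi)\qquad\text{for all }\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:seg} with $\ell=\ell_0$. Let $W'$ be the set visited by the segments, so $W'\subset W$ w.h.p., and let $Z=P^r1_{W'}(x)$.

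The number of visits of one segment to a given vertex has mean $(3\ell_0+1)/n$. By Lemma~\ref{lem:est}(i), its second moment is at most $C\ell_0/n$. So the vertex is visited with probability at least $c\ell_0/n$, and $\E Z\ge c$.

Deleting $w^i$ lowers $Z$ by at most $\sum_sP^r(x,w^i_s)$. This sum is at most $C\ell_0r^{-1-\beta}\le C/\ell_0$ and has mean at most $4\ell_0/n$. Lemma~\ref{lem:conc}, with $\kappa=C/\ell_0$ and $\sigma=C$, gives $Z\ge c$ w.h.p.

Summing over $x$ bounds $|W|$, and the Markov property bounds $T_W^+$. Finally,
\[
c\varphi(x)^2\le2\sum_{y\in W}P^r(x,y)\varphi(y)^2+2\sum_yP^r(x,y)(\varphi(x)-\varphi(y))^2 .
\]
Sum over $x$ and use $I-P^r\preceq rL$ to get \eqref{eq:dense}.
\end{proof}

Inequality \eqref{eq:dense} is property~2 of goodness. We next prove property~1 with a logarithmic loss, which Section~\ref{sec:ren} will remove.

\begin{prop}\label{prop:rough}
There is $K_0=(\log n)^C$ such that w.h.p.\ the following holds for all $t\ge un$. Every function $f$ on $\R(t)$ has an extension $F_0$ to $V$, linear in $f$, with $\En(F_0)\le K_0\En_{\R(t)}(f)$.
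\end{prop}

\begin{proof}
In this proof, $\lesssim$ hides a fixed power of $\log n$. Condition on the walk up to time $t_0$, and assume the event of Lemma~\ref{lem:dense}. Let $t_1=\lceil n\log^2n\rceil$. W.h.p., by time $t_1$:
\begin{enumerate}
\item[(a)] every edge of $G$ has been crossed;
\item[(b)] no vertex has been visited more than $\log^4n$ times;
\item[(c)] for every $s$, the last visit $s'\le s$ to $W$ has $s-s'\le r_1$.
\end{enumerate}
For (a), expected hitting times equal $n(g(x,x)-g(x,y))\le Cn$, so each $Cn$ steps cross a given edge with probability at least $c$. For (b), the expected number of visits from any starting point is at most $2\log^2n$, and we iterate Markov's inequality. Item (c) follows from Lemma~\ref{lem:dense}. By (a), we need only consider $t\le t_1$.

Use Lemma~\ref{lem:block} to split $\Gamma_0$ into blocks of size about $m=\lceil(r_1\log^2n)^{2/\beta}\rceil$. Let $\mathcal F$ be the space of mean zero functions that are constant on each block and harmonic off $W$, with the inner product given by $\En$. By reversibility, every $\varphi\in\mathcal F$ satisfies
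\begin{equation}\label{eq:trace}
\En(\varphi)=\frac12\sum_{x\in W}\E_x\bigl[(\varphi(X_{T_W^+})-\varphi(x))^2\bigr].
\end{equation}

Apply Lemma~\ref{lem:seg} with $\ell=r_1$ to the time interval $[t_0,2t_0]$, and continue each segment by an independent walk. If $w^i$ starts in $W$, let $x_i$ be its starting point and $y_i$ the point of its first return to $W$, and set $\mathcal Q_i(\varphi)=(\varphi(y_i)-\varphi(x_i))^2$. Otherwise set $\mathcal Q_i=0$. By \eqref{eq:trace} and Lemma~\ref{lem:est}(iii), on $\mathcal F$ we have
\[
\E\mathcal Q_i=\frac2n\En,\qquad\mathcal Q_i\le Cm^{-\beta/2}\En .
\]
Lemma~\ref{lem:conc} applies to the form $\frac n{2N}\sum_i\mathcal Q_i$, with $\sigma=1$ and $\kappa=C/\log^2n$. Hence w.h.p.
\begin{equation}\label{eq:sample}
\En(\varphi)\le Cr_1\sum_i\mathcal Q_i(\varphi)\qquad\text{for all }\varphi\in\mathcal F.
\end{equation}
Also w.h.p., each of these excursions has at most $r_1$ steps, and they occur in $X$ at disjoint times before $2t_0$.

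Now let $f$ be a function on $R=\R(t)$. Average $f$ over each block, and let $\varphi$ be the harmonic extension of the result from $W$ to $V$. Up to an additive constant, $\varphi\in\mathcal F$. Put $v=f-\varphi$ on $R$. By Lemma~\ref{lem:block}, $\sum_Wv^2\lesssim\En_R(f)$. Cauchy--Schwarz along the excursions and (b) give
\[
\sum_i\mathcal Q_i(\varphi)\le3\sum_i\bigl(\mathcal Q_i(f)+v(x_i)^2+v(y_i)^2\bigr)\lesssim\En_R(f),
\]
where the sums run over segments starting in $W$. By \eqref{eq:sample}, $\En(\varphi)\lesssim\En_R(f)$, and so $\En_R(v)\lesssim\En_R(f)$. For $s\le t$, (c) gives
\[
v(X_s)^2\le2v(X_{s'})^2+2r_1\sum_{s'\le j<s}(v(X_{j+1})-v(X_j))^2 .
\]
Each time on the right is used for at most $r_1+1$ values of $s$. Summing and using (b), we get $\sum_Rv^2\lesssim\En_R(f)$. The function $F_0=\varphi+v1_R$ extends $f$, and $\En(F_0)\le2\En(\varphi)+2\sum_Rv^2\lesssim\En_R(f)$.
\end{proof}

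\section{Renormalization}\label{sec:ren}

\begin{theorem}\label{thm:good}
Assume \eqref{H}. There is a constant $C$ such that w.h.p.\ $\R(t)$ is $(C,(\log n)^C)$-good for all $t\ge un$.
\end{theorem}

We first show how new segments carry most of a given charge. We then iterate this step, and finally pass from one charge to all charges.

\subsection{One step}
Put $\gamma=\beta^3/8$.

\begin{lemma}\label{lem:step}
Let $m\le\ell$ be positive integers with $3\ell\le\sqrt n$. Let $\Gamma$ be a subgraph of $G$ whose components all have at least $m$ vertices, and let $\rho$ be a charge supported on $\Gamma$. Let $\Gamma'$ be the union of $\Gamma$ with $N$ independent $\ell$-segments, where $\ep=N\ell/n\in(0,1]$. Then there is a random charge $\rho'$, supported on $\Gamma'$, such that
\[
\E\|\rho'\|^2\le\frac{C_2}{\ep m^\gamma}\|\rho\|^2,\qquad
\E\|\rho-\rho'\|_{\Gamma'}^2\le\frac{C_2m^5}\ep\|\rho\|^2 .
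\]
The constant $C_2$ depends only on $D,C_0,\beta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a charge carried by the segments.} Let $h=g\rho$, so that $Lh=\rho$ and $\En(h)=\|\rho\|^2$. For a segment $w$ and a time $\ell\le s<2\ell$, define
\begin{align*}
d_s^+&=h(w_{s+1})-Ph(w_s),&\sigma_s^-&=\frac1m\sum_{j=0}^{m-1}\delta_{w_{s-j}},\\
d_s^-&=h(w_s)-Ph(w_{s+1}),&\sigma_s^+&=\frac1m\sum_{j=1}^m\delta_{w_{s+j}},
\end{align*}
and
\begin{equation}\label{eq:q}
q_s(w)=\rho(w_s)\delta_{w_s}+\rho(w_{s+1})\delta_{w_{s+1}}-d_s^+\sigma_s^--d_s^-\sigma_s^+ .
\end{equation}
Since $d_s^++d_s^-=\rho(w_s)+\rho(w_{s+1})$, the function $q_s$ is a charge. It is supported on the \emph{window} $(w_{s-m+1},\dots,w_{s+m})$.

The increment $d_s^+$ has mean zero given the path up to time $s$, which determines $\sigma_s^-$. The same holds for $d_s^-$ and $\sigma_s^+$ in reversed time. Hence $\E q_s=2\rho/n$, and
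\[
\zeta=\frac1{2\ep}\sum_{i=1}^N\sum_{s=\ell}^{2\ell-1}q_s(w^i)
\qquad\text{satisfies}\qquad\E\zeta=\rho .
\]
The error $\nu=\rho-\zeta$ is a charge supported on $\Gamma'$.

\emph{Step 2: spreading the error.} Split $\Gamma$ into blocks of size about $m$ by Lemma~\ref{lem:block}. Let $\B$ be the space of mean zero functions on $V$ that are constant on each block. Define
\[
\|\eta\|_\B=\sup\{\ip\eta f:f\in\B,\ \En(f)\le1\}.
\]
Then $\|\eta\|_\B^2=\ip\eta{g_\B\eta}$ for a deterministic kernel $0\preceq g_\B\preceq g$. By Lemma~\ref{lem:est}(iii),
\begin{equation}\label{eq:gB}
g_\B(x,x)\le Cm^{-\beta/2}\qquad\text{for }x\in\Gamma .
\end{equation}
Let $h'\in\B$ satisfy $\ip{Lh'}f=\ip\nu f$ for all $f\in\B$, and set $\rho'=Lh'$. Then $\|\rho'\|=\|\nu\|_\B$. The charge $\nu-\rho'$ is orthogonal to every function that is constant on blocks. So it vanishes off $\Gamma$ and has sum zero on each block. In particular, $\rho'$ is supported on $\Gamma'$.

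\emph{Step 3: the error is small.} By independence,
\[
\E\|\nu\|_\B^2\le\frac N{4\ep^2}\E\Bigl\|\sum_sq_s\Bigr\|_\B^2=\frac1{4\ep}\cdot\frac n\ell\,\E\Bigl\|\sum_sq_s\Bigr\|_\B^2 .
\]
We treat the four terms of \eqref{eq:q} separately. By time reversal it is enough to consider the first and the third.

The summands $d_s^+\sigma_s^-$ are martingale differences. Given $w_s=x$, the increment $d_s^+$ is independent of the past, and the reversed past is a walk from $x$. By the Markov property and Lemma~\ref{lem:est}(i),
\[
\E\bigl[\|\sigma_s^-\|_\B^2\bigm|w_s=x\bigr]\le\frac1{m^2}\sum_{i,j<m}\E_xg(X_i,X_j)\le\frac C{m^2}\sum_{i,j<m}(1+|i-j|)^{-\beta}\le Cm^{-\beta}.
\]
Also $\E(d_s^+)^2\le2\En(h)/n$. Therefore
\[
\frac n\ell\,\E\Bigl\|\sum_sd_s^+\sigma_s^-\Bigr\|_\B^2\le Cm^{-\beta}\|\rho\|^2 .
\]

For the first term, let $A=\sum_{t<\ell}P^t$. Each $P^t\circ g_\B$ is positive semidefinite, so
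\[
\frac n\ell\,\E\Bigl\|\sum_s\rho(w_s)\delta_{w_s}\Bigr\|_\B^2=\frac1\ell\sum_{s,s'}\ip\rho{(P^{|s-s'|}\circ g_\B)\rho}\le2\ip\rho{(A\circ g_\B)\rho}.
\]
Let $a=m^{\beta/4}$ and $b=a^{\beta/2}$. Write $A=A_1+A_2$, where $A_1$ collects the terms with $t<a$. Write $g=g_1+g_2$, where $g_1=\sum_{t<b}\bar P_t$. Then
\[
A\circ g_\B\preceq A_1\circ g_\B+A_2\circ g_1+A_2\circ g_2 .
\]
The operator norms of $A_1$ and $g_1$ are at most $2a$ and $2b$. By Lemma~\ref{lem:est}, the diagonals of $A_2$ and $g_2$ are at most $Ca^{-\beta}$ and $Cb^{-\beta}$. Moreover $LA_2\preceq I$ and $Lg_2\preceq I$.

Apply Lemma~\ref{lem:schur}(i) to the first two products, using \eqref{eq:gB} and the fact that $\rho$ is supported on $\Gamma$. Apply Lemma~\ref{lem:schur}(ii) to the third. With \eqref{eq:norms} this gives
\[
\ip\rho{(A\circ g_\B)\rho}\le C\bigl(am^{-\beta/2}+ba^{-\beta}+a^{-\beta}+b^{-\beta}\bigr)\|\rho\|^2\le Cm^{-\gamma}\|\rho\|^2 .
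\]
This proves the first inequality of the lemma.

\emph{Step 4: the cost.} Let $\alpha_{i,s}$ be the sum of the absolute values of the four coefficients in $q_s(w^i)$. Then $\E\alpha_{i,s}^2\le C\|\rho\|^2/n$. Let $n_{i,s}(e)$ count the crossings of the edge $e$ in the corresponding window, and let $N_e$ count its crossings by all the segments. Since $q_s$ has sum zero,
\[
|\ip{q_s(w^i)}f|\le\alpha_{i,s}\sum_{e=\{x,y\}}n_{i,s}(e)|f(x)-f(y)| .
\]
We have $\sum_{i,s}n_{i,s}(e)\le2mN_e$, so two applications of Cauchy--Schwarz give
\[
\|\zeta\|_{\Gamma'}^2\le\frac C{\ep^2}\sum_e\Bigl(\sum_{i,s}\alpha_{i,s}n_{i,s}(e)\Bigr)^2\le\frac{Cm}{\ep^2}\sum_{i,s}\alpha_{i,s}^2\sum_en_{i,s}(e)N_e .
\]
Given the window $(i,s)$, the expectation of $N_e$ is at most $Cm$. Indeed, the window contributes at most $2m$. The two remaining parts of $w^i$ contribute at most $C$ by Lemma~\ref{lem:est}(i), and the other segments contribute at most $C\ep$. As $\sum_en_{i,s}(e)\le2m$,
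\begin{equation}\label{eq:zeta}
\E\|\zeta\|_{\Gamma'}^2\le\frac{Cm^3}\ep\|\rho\|^2 .
\end{equation}

It remains to move $\nu-\rho'$ inside the blocks. Use Lemma~\ref{lem:block}, \eqref{eq:norms} and $\|\rho'\|\le\|\nu\|$:
\[
\|\nu-\rho'\|_\Gamma\le Cm\|\nu-\rho'\|_2\le Cm\|\nu\|\le Cm\bigl(\|\rho\|+\|\zeta\|_{\Gamma'}\bigr).
\]
Since $\rho-\rho'=\zeta+(\nu-\rho')$, the second inequality follows from \eqref{eq:zeta}.
\end{proof}

\subsection{Iteration}
Choose an integer $B\ge2$ such that
\begin{equation}\label{eq:B}
C_2\,c_1^{-1}2^{k+1}B^{-\gamma k}\le2^{-k}\qquad\text{for all }k\ge1 .
\end{equation}
With $K_0$ from Proposition~\ref{prop:rough}, put
\[
k_*=\lceil\log_2K_0\rceil,\qquad M=B^{k_*},\qquad\ell=M\ell_0\lceil\log n\rceil .
\]
All three are bounded by powers of $\log n$.

For an $\ell$-segment $w$, let $\Gamma(w)$ be its range if this has at least $M$ vertices. Otherwise, enlarge the range by a fixed rule to a connected subgraph with $M$ vertices.

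W.h.p.\ no enlargement is needed. To see this, note that in $t\le n$ steps the expected number of pairs $i,j$ with $X_i=X_j$ is at most $Ct$. By Markov's inequality and Cauchy--Schwarz, $CM$ steps therefore visit $M$ vertices with probability at least $1/2$. A segment contains at least $\log^2n$ disjoint such trials. It follows that each edge lies in $\Gamma(w)$ with probability at most $C\ell/n$, that is,
\begin{equation}\label{eq:meanL}
\E L_{\Gamma(w)}\preceq\frac{C\ell}nL .
\end{equation}

Fix $\Gamma_0$ satisfying the conclusion of Lemma~\ref{lem:dense}, and take $N=\lfloor c_1n/\ell\rfloor$ independent $\ell$-segments. Define
\[
\Gamma=\Gamma_0\cup\bigcup_{i=1}^N\Gamma(w^i),\qquad H=L_\Gamma+K_0^{-1}L .
\]
Thus $H$ is the network $\Gamma$ with a weak copy of $G$ added. For the rest of this section, operators act on mean zero functions, where $H$ is invertible.

\begin{lemma}\label{lem:mean}
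$\E H^{-1}\preceq C(g+rK_0I)$.
\end{lemma}

\begin{proof}
Write $\|\rho\|_H^2=\ip\rho{H^{-1}\rho}$. This is at most $\|\rho\|_\Gamma^2$, and at most $K_0\|\rho\|^2$.

Given a charge $\rho$, sweep it onto $W$ by setting $\rho_0(y)=\sum_x\rho(x)\Prb_x[X_{T_W}=y]$. Let $\tilde f$ be the harmonic extension of the restriction of $f$ to $W$. Then $\ip{\rho_0}f=\ip\rho{\tilde f}$ and $\En(\tilde f)+\En(f-\tilde f)=\En(f)$. Since $f-\tilde f$ vanishes on $W$, \eqref{eq:dense} gives $\|f-\tilde f\|_2^2\le Cr\En(f)$. Hence
\[
\|\rho_0\|\le\|\rho\|,\qquad\|\rho-\rho_0\|_H^2\le CrK_0\|\rho\|_2^2 .
\]
It remains to show that $\E\|\rho_0\|_H^2\le C\|\rho_0\|^2$.

Form disjoint groups of $\lfloor2^{-k}N\rfloor$ segments, for $1\le k\le k_*$. Let $\Gamma_k$ be $\Gamma_{k-1}$ together with the graphs $\Gamma(w)$ from group $k$. All components of $\Gamma_k$ have at least $M$ vertices.

Given the first $k-1$ groups, apply Lemma~\ref{lem:step} to $\Gamma_{k-1}$ and $\rho_{k-1}$, using group $k$ and $m=B^k$. Here $\ep\ge c_12^{-k-1}$. Call the resulting charge $\rho_k$. By \eqref{eq:B} and induction,
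\begin{equation}\label{eq:iter}
\begin{aligned}
\E\|\rho_k\|^2&\le2^{-k(k+1)/2}\|\rho_0\|^2,\\
\E\|\rho_{k-1}-\rho_k\|_\Gamma^2&\le C(2B^5)^k\,2^{-k(k-1)/2}\|\rho_0\|^2 .
\end{aligned}
\end{equation}
The square roots of the second bounds are summable in $k$. Also $K_0\E\|\rho_{k_*}\|^2\le\|\rho_0\|^2$. Minkowski's inequality, applied to
\[
\|\rho_0\|_H\le\sum_{k=1}^{k_*}\|\rho_{k-1}-\rho_k\|_\Gamma+K_0^{1/2}\|\rho_{k_*}\|,
\]
completes the proof.
\end{proof}

\subsection{All charges at once}
Put $K=(\ell K_0^4\log^2n)^{3/\beta}$, and note that $K\ge rK_0$.

\begin{lemma}\label{lem:all}
W.h.p.\ $H^{-1}\preceq C(g+KI)$.
\end{lemma}

\begin{proof}
Let $\Theta=(g+KI)^{-1/2}$ and $Z=\Theta H^{-1}\Theta$. By Lemma~\ref{lem:mean}, $\E Z\preceq CI$. So it suffices to show that $\|Z-\E Z\|_{\mathrm{op}}\le1$ w.h.p.

Define $H_i$ and $Z_i$ like $H$ and $Z$, but without $w^i$, and write $L_i=L_{\Gamma(w^i)}$. Then $H_i\preceq H\preceq H_i+L_i$. Since $I-(I+Y)^{-1}\preceq Y$ for $Y\succeq0$,
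\[
0\preceq Z_i-Z\preceq\Theta H_i^{-1}L_iH_i^{-1}\Theta .
\]
From $L\preceq K_0H_i$ we get $H_i^{-1}LH_i^{-1}\preceq K_0^2g$. By \eqref{eq:meanL}, it follows that
\[
\E\bigl[Z_i-Z\bigm|(w^j)_{j\ne i}\bigr]\preceq\frac{C\ell}nK_0^2\,\Theta g\Theta\preceq\frac{CK_0^2}NI .
\]

Next let $\xi$ be a unit vector. The charge $\rho=\Theta\xi$ has $\|\rho\|\le1$ and $\|\rho\|_2\le K^{-1/2}$. By Lemma~\ref{lem:sup}, the function $v=H_i^{-1}\rho$ satisfies $\max|v|\le CK_0K^{-\beta/6}$. The graph $\Gamma(w^i)$ has at most $4\ell$ edges, so
\[
\ip\xi{(Z_i-Z)\xi}\le\ip v{L_iv}\le C\ell K_0^2K^{-\beta/3}=\frac C{K_0^2\log^2n}.
\]
Apply Lemma~\ref{lem:conc} to $-Z$, with this value of $\kappa$ and with $\sigma=CK_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Property~2 holds w.h.p.\ by \eqref{eq:dense}. For property~1, condition on the walk up to time $t_0$, and apply Lemma~\ref{lem:seg} to $[t_0,2t_0]$ with the present $\ell$. W.h.p.\ $\Gamma\subset\R(2t_0)$, and by Lemma~\ref{lem:all},
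\[
H\succeq c(g+KI)^{-1}=cL(I+KL)^{-1}.
\]
The inequality between the outer terms extends to all functions, as both vanish on constants. The conclusion of Proposition~\ref{prop:rough} is an event of the walk alone, and it also holds w.h.p.

On the intersection of these events, let $t\ge un$ and let $f$ be a function on $R=\R(t)$, with extension $F_0$. Then
\[
\ip{F_0}{HF_0}=\En_\Gamma(f)+K_0^{-1}\En(F_0)\le2\En_R(f).
\]
Set $F=(I+KL)^{-1}F_0$. By the spectral theorem,
\[
\En(F)+K^{-1}\|F_0-F\|_2^2=\ip{F_0}{L(I+KL)^{-1}F_0}\le C\En_R(f).
\]
Since $F_0=f$ on $R$, this is property~1.
\end{proof}

\section{Random interlacements}\label{sec:ri}

Let $G$ be as in Theorem~\ref{thm:ri}. We use the interlacement process of the kernel $P$ \cite{Szn,Tei}. Its trace differs from that for simple random walk only by a constant factor in the level. It is a Poisson process of labeled, doubly infinite trajectories modulo time shift. The trajectories with labels in an interval of length $\ep$ have intensity $\ep\mu$, and $\I^u$ is the graph traced by those with label at most $u$. The measure $\mu$ satisfies
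\begin{equation}\label{eq:palm}
\int\sum_{s\in\mathbb{Z}}\Psi(w_{s+\cdot})\,\mu(dw)=\sum_{x\in V}\E_x[\Psi(w)]\qquad\text{for }\Psi\ge0 .
\end{equation}
On the right, the two halves of $w$ are independent walks from $x$. We normalize resistances so that $\Res_\Gamma(S)^{-1}$ is the infimum of $\En_\Gamma(f)$ over finitely supported $f$ equal to $1$ on $S$.

\begin{proof}[Proof of Theorem~\ref{thm:ri}]
Fix a finite set $U\supset S$. A \emph{test function} is a function supported in $U$, and a charge is now any function on $U$. The suprema defining $\|\cdot\|_\Gamma$ and $\|\cdot\|$ are taken over test functions. Put $\bar P_t=P^t$ and $g=\sum_tP^t$. Then \eqref{eq:norms} holds, and $\|\rho\|^2\le\ip\rho{g\rho}$. The kernel bounds of Lemma~\ref{lem:est} hold for all times, and part~(iii) holds for test functions, with the same proofs.

We claim that Lemma~\ref{lem:step} holds, uniformly in $U$, when all components of $\Gamma$ are infinite and $\Gamma'$ is obtained by adding an independent interlacement at level $\ep\le1$. The proof changes as follows.

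In Step~1, let $h$ be the test function with $Lh=\rho$ on $U$, and extend $\rho$ to $V$ as $Lh$. Again $\|\rho\|_2^2\le\En(h)=\|\rho\|^2$. Define $\zeta=(2\ep)^{-1}\sum_w\sum_{s\in\mathbb{Z}}q_s(w)$. A term vanishes unless $w_s$ or $w_{s+1}$ is within distance one of $U$, so this sum is finite and square integrable. By \eqref{eq:palm}, $\E\zeta=\rho$. Let $\nu$ be the restriction of $\rho-\zeta$ to $U$.

In Step~2, restrict $\Gamma$ to the $m$-neighborhood of $U$. The components that meet $U$ have at least $m$ vertices, and we split them into blocks. Let $\B$ consist of the test functions constant on blocks, and let $\rho'$ be the restriction of $Lh'$ to $U$. On a block not contained in $U$, the sum of $\nu-\rho'$ need not be zero. However, every test function vanishes at some vertex of such a block. So Lemma~\ref{lem:block} still gives $\|\nu-\rho'\|_\Gamma\le Cm\|\nu-\rho'\|_2$.

In Step~3, the Poisson variance formula gives $\E\|\nu\|_\B^2=(4\ep)^{-1}\int\|\sum_sq_s\|_\B^2\,d\mu$. Expanding with \eqref{eq:palm} yields the same two expressions as before, with $A=\sum_{t\ge0}P^t$. The kernel $g_\B$ vanishes off $U\times U$, so \eqref{eq:gB} suffices for the extended $\rho$. Since $\rho$ has finite support, we may apply Lemma~\ref{lem:schur} to finite truncations of the sums defining $A$ and $g$, and pass to the limit.

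In Step~4, the Mecke formula and \eqref{eq:palm} give the same bound on the conditional mean of $N_e$, and hence \eqref{eq:zeta}. This proves the claim.

Now let $\Gamma_0=\I^v$, and let $\rho_0$ be the normalized equilibrium measure of $S$ in $G$. Then $\|\rho_0\|^2\le\ip{\rho_0}{g\rho_0}=\Res_G(S)$. Take disjoint label intervals in $(v,u]$, of lengths $2^{-k}\min(1,u-v)$ for $k\ge1$. Iterate as in Lemma~\ref{lem:mean}, with $B$ large enough for these intensities. We obtain \eqref{eq:iter} for every $k$, with $\Gamma=\I^u$. In particular $\|\rho_k\|\to0$ almost surely, so $\|\rho_0\|_{\I^u}\le\sum_k\|\rho_{k-1}-\rho_k\|_{\I^u}$. Therefore
\[
\E\bigl[\|\rho_0\|_{\I^u}^2\bigm|\I^v\bigr]\le C\Res_G(S).
\]
A test function $f$ equal to $1$ on $S$ has $1=\ip{\rho_0}f\le\|\rho_0\|_{\I^u}\En_{\I^u}(f)^{1/2}$. Let $U$ increase to $V$ and use monotone convergence to get the resistance bound. Almost surely each vertex of $\I^u$ lies in $\I^v$ for some rational $v<u$, and transience follows.
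\end{proof}

\appendix
\section{Auxiliary estimates}\label{app:est}

\begin{lemma}\label{lem:est}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] For $s\ge0$, $\sum_{t\ge s}|\bar P_t(x,y)|\le C(1+s)^{-\beta}$. In particular $|g|\le C$ and $(f(x)-f(y))^2\le C\En(f)$, and the expected number of visits to a vertex in $t$ steps is at most $C+t/n$.
\item[(ii)] $P^t(x,y)\le Ct^{-1-\beta}$ for $1\le t\le\sqrt n$, and the spectral gap of $L$ is at least $cn^{-1/(1+\beta)}$.
\item[(iii)] If $f$ has mean zero, its average over a nonempty set $S$ has square at most $C|S|^{-\beta/2}\En(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of a positive semidefinite kernel are bounded by its largest diagonal entry. With \eqref{H}, this gives (i) and the first part of (ii). The gap $\lambda$ satisfies $1-\lambda t\le(1-\lambda)^t\le\operatorname{tr}\bar P_t\le C_0nt^{-1-\beta}$. Take $t=\lceil(2C_0n)^{1/(1+\beta)}\rceil$ to finish (ii).

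For (iii), let $\eta$ be the uniform probability measure on $S$. Then $\ip\eta f^2\le\ip\eta{g\eta}\En(f)$ and $\ip\eta{\bar P_t\eta}\le\min\{|S|^{-1},C_0t^{-1-\beta}\}$. Split the sum over $t$ at $|S|^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $\Gamma$ be a finite subgraph of $G$ whose components have at least $m$ vertices. Its vertices can be partitioned into \emph{blocks} that are connected in $\Gamma$ and have sizes between $m$ and $(D+1)m$. If $\tilde f$ equals, on each block, the average of $f$ or its value at some vertex of the block, then $\sum_\Gamma(f-\tilde f)^2\le Cm^2\En_\Gamma(f)$.
\end{lemma}

\begin{proof}
Root a spanning tree of a component. Choose a deepest vertex whose subtree has at least $m$ vertices. This subtree has at most $Dm$ vertices, and we remove it as a block. Repeat until fewer than $m$ vertices remain, and add these to the last block.

Two vertices of a block $S$ are joined by a path in $S$. So their values differ in square by at most $2D|S|\,\En_S(f)$, where $\En_S$ uses the edges of $\Gamma$ inside $S$. Sum over vertices and blocks.
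\end{proof}

\begin{lemma}\label{lem:schur}
Let $A,A'$ be positive semidefinite.
\begin{enumerate}
\item[(i)] $\ip\rho{(A\circ A')\rho}\le\|A\|_{\mathrm{op}}\sum_xA'(x,x)\rho(x)^2$.
\item[(ii)] If $A,A'$ commute with $L$, and $LA\preceq I$ and $LA'\preceq I$, then
\[
\ip{Lh}{(A\circ A')Lh}\le2\bigl(\max_xA(x,x)+\max_xA'(x,x)\bigr)\En(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Schur's product theorem, applied to $\|A\|_{\mathrm{op}}I-A$ and $A'$.

For (ii), orient the edges and put $\nabla f(e)=(f(e^+)-f(e^-))/\sqrt{2D}$, so that $L=\nabla^*\nabla$. Write $A=\sum_ia_i\otimes a_i$ and $A'=\sum_jb_j\otimes b_j$. The left side equals $\sum_{i,j}\ip{\nabla h}{\nabla(a_ib_j)}^2$, and
\[
\nabla(a_ib_j)(e)=a_i(e^+)\nabla b_j(e)+b_j(e^-)\nabla a_i(e).
\]
The hypothesis gives $\nabla A'\nabla^*\preceq I$, that is, $\sum_j\ip\vartheta{\nabla b_j}^2\le\|\vartheta\|_2^2$ for every function $\vartheta$ on edges. Take $\vartheta(e)=\nabla h(e)a_i(e^+)$ and sum over $i$. The first term of the product rule then contributes at most $2\sum_e\nabla h(e)^2A(e^+,e^+)$. The second term is symmetric.
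\end{proof}

\begin{lemma}\label{lem:sup}
Assume \eqref{H}. Let $H=L_\Gamma+K_0^{-1}L$ for a subgraph $\Gamma$, and let $\rho$ be a charge with $\|\rho\|\le1$. The mean zero solution of $Hv=\rho$ satisfies $\max|v|\le CK_0\|\rho\|_2^{\beta/3}$.
\end{lemma}

\begin{proof}
We use Stampacchia's truncation. By symmetry, it suffices to bound $\eta=\max v$, which we may assume positive. We have $\En(v)\le K_0\ip\rho{H^{-1}\rho}\le K_0^2$. By Lemma~\ref{lem:est}(iii), the set $S=\{v>\eta/2\}$ has $|S|\le C(K_0/\eta)^{4/\beta}$.

Let $\psi=(v-\eta/2)_+$. It vanishes somewhere, so $\eta^2\le C\En(\psi)$ by Lemma~\ref{lem:est}(i). On each edge $(\nabla\psi)^2\le\nabla\psi\,\nabla v$. Hence
\[
K_0^{-1}\En(\psi)\le\ip\psi{H\psi}\le\ip\psi{Hv}=\ip\psi\rho\le\eta|S|^{1/2}\|\rho\|_2 .
\]
Together these give $(\eta/K_0)^{1+2/\beta}\le C\|\rho\|_2$. The claim follows, since $\|\rho\|_2\le1$ and $\beta/(\beta+2)\ge\beta/3$.
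\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
We may assume $\ep\le1/6$. Put $q=(1/2-\ep)^{-1}\in(2,3]$. Tessera and Tointon \cite[Theorem 1.10]{TT} show that if a ball of radius $s\le\operatorname{diam}G$ in a vertex-transitive graph has at least $s^q$ vertices, then every set $S$ of at most half that ball's size has at least $c|S|^{1-1/q}$ outside neighbors. We apply this with $s=\operatorname{diam}G$.

It follows that the conductance profile of $P$ satisfies $\Phi(v)\ge c(n\min\{v,1/2\})^{-1/q}$. By \cite[Corollary 2.2]{GMT}, for $0<\eta\le n$ we have $|P^t(x,y)-1/n|\le\eta/n$ once
\[
t\ge2+C\int_{4/n}^{4/\eta}\frac{dv}{v\Phi(v)^2}.
\]
The right side is at most $C(n/\eta)^{2/q}$. This gives \eqref{H} with $\beta=q/2-1$. The remaining assertions follow from $\bar\tau(G)=\tau(G)$ and \eqref{eq:sp}.
\end{proof}

\section{Index of symbols}\label{app:ind}

\begin{center}
\begin{tabular}{lll}
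\hline
Symbol & Section & Meaning\\
\hline
$P,\ \beta$ & 2 & lazy kernel and the exponent in \eqref{H}\\
$\tau,\ \bar\tau,\ \tsp$ & 2 & uniform and averaged mixing times, profile bound\\
$\En_\Gamma,\ L_\Gamma,\ g$ & 2.1 & Dirichlet form, Laplacian, Green kernel\\
$\|\rho\|_\Gamma,\ \|\rho\|$ & 2.2 & energy norms of a charge in $\Gamma$ and in $G$\\
$\Gamma_0,\ W$ & 5.1 & range at time $t_0$ and its vertex set\\
$r,\ K_0$ & 5.3 & density scale and loss in the rough comparison\\
$H$ & 6.2 & network of segments plus a weak copy of $G$\\
\hline
\end{tabular}
\end{center}

\end{document}
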